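# A short proof of gradient continuity under Dini mean oscillation for quasi-isotropic equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hästö, Lee and Ok proved that weak solutions of $\operatorname{div}A(x,Du)=0$ are $C^1$ when $A$ has quasi-isotropic $(p,q)$-growth and its $L^\gamma$ mean oscillation in $x$ satisfies a Dini condition for some $\gamma>2$. We prove this with one comparison estimate and one iteration, using neither higher integrability nor Calderón–Zygmund theory. The proof also covers the endpoint $\gamma=2$. The same comparison estimate gives their Calderón–Zygmund theorem.

## 1. Introduction

### Setting

Let $\Omega\subset\mathbb R^n$ be open, $n\ge2$. Let $A:\Omega\times\mathbb R^n\to\mathbb R^n$ be a Carathéodory function with $A(x,0)=0$ and $A(x,\cdot)\in C^1(\mathbb R^n\setminus\{0\})$. We assume *quasi-isotropic $(p,q)$-growth*: there are $1<p\le q$ and $L\ge1$ such that, whenever $|e|=1$, $|\xi|=|\xi'|>0$ and $\lambda\ge1$,

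$$
L^{-1}\le |D_\xi A(x,e)|\le L,\qquad L^{-1}\lambda^{p-2}\le\frac{|D_\xi A(x,\lambda\xi)|}{|D_\xi A(x,\xi)|}\le L\lambda^{q-2},\tag{Q1}
$$

$$
|D_\xi A(x,\xi')|\le L\,D_\xi A(x,\xi)e\cdot e.\tag{Q2}
$$

This is the setting of [HO, Assumption 1.1] and of [HLO]. (The normalisations $A(x,0)=0$ and $|D_\xi A(x,e)|\approx1$ are not repeated in Definition 1.1 of [HLO], but they are in force there; see its Proposition 5.1.) Weak solutions are distributional solutions $u\in W^{1,1}_{\rm loc}$ with $|Du|\,|A(\cdot,Du)|\in L^1_{\rm loc}$.

Write $\langle f\rangle_B$ for the mean of $f$ over a ball $B$, and $\lambda B$ for the concentric dilate of $B$. When $B$ is understood, $\bar A(\zeta)=\langle A(\cdot,\zeta)\rangle_B$. Put

$$
D(B)=\Big\{\zeta:\int_B|\zeta|\,|A(x,\zeta)|\,dx\le1\Big\},\qquad
\vartheta_B(x)=\sup_{\zeta\in D(B)}\frac{|A(x,\zeta)-\bar A(\zeta)|}{\langle|A(\cdot,\zeta)|\rangle_B+1}.
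$$

For $0<r\le1$, let $\theta_\gamma(r)$ be the supremum of $\langle\vartheta_B^\gamma\rangle_B^{1/\gamma}$ over all balls of radius $r$ with $2B\subset\Omega$. Any measurable majorant of $\theta_\gamma$ may be used in its place below.

### Previous results

For linear equations, $C^1$ regularity is due to Hartman and Wintner [HW] for Dini continuous coefficients, and to Dong and Kim [DK] for coefficients of Dini mean oscillation. Kuusi and Mingione [KM] treated the $p$-Laplacian with a Dini continuous coefficient.

The best result in the present generality is that of Hästö, Lee and Ok [HLO, Theorem 1.3]: $Du$ is continuous under their condition $(\mathrm{DMA1})_\gamma$ with $\gamma>2$. In that condition, the $1$ in the denominator of $\vartheta_B$ is replaced by a function $\omega(r)\le1$, and both $\omega$ and the resulting modulus must satisfy the Dini condition. Their modulus dominates our $\theta_\gamma$, and $\theta_\gamma\ge\theta_2$.

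S. Lee and Ok [LO] adapted the method to $p$-Laplace obstacle problems, again with $\gamma>2$ for the coefficients. I know of no other proof of the theorem of [HLO].

### What is new

**Theorem 1.** *If $\int_0^1\theta_2(r)\,\frac{dr}r<\infty$, then every weak solution of $\operatorname{div}A(x,Du)=0$ has a continuous gradient.*

This contains [HLO, Theorem 1.3]. It also allows $\gamma=2$ and removes the Dini condition on $\omega$. We make no claim about $\gamma<2$.

The main contribution is the proof. In [HLO], $u$ is compared with a solution of a spliced autonomous equation having the same boundary values, and the oscillation of $A$ is evaluated at $Du$, which is not yet known to be bounded. That argument needs:

- Gehring-type higher integrability;
- a global Calderón–Zygmund estimate for the comparison problem;
- a John–Nirenberg inequality for $\vartheta_B$;
- the full interior Calderón–Zygmund theorem for $u$.

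It then runs its iteration twice, first for boundedness and then for continuity.

We instead solve the plain averaged equation with *mollified* boundary values. The solution $v$ is Lipschitz up to the boundary, so we can evaluate the oscillation of $A$ at the bounded field $Dv$. The splicing and all four tools above become unnecessary, and a single iteration gives continuity directly. The only regularity theorem we quote is the interior $C^{1,\alpha}$ estimate for equations without $x$-dependence, which [HLO] also uses.

Sections 2–5 prove Theorem 1. Section 6, which is not needed for Theorem 1, derives the other main result of [HLO] from the same comparison lemma.

The individual devices are classical. We use shifted Young functions [DE], the bounded slope argument [HS], Spanne's telescoping argument [Sp] (as does [HLO]), the Jensen-type "key estimate" of Diening and Hästö (see [HH, Chapter 4]), De Giorgi's choice of a shell with little energy, and iterated affine approximation as in [Ca]. The distinction between small and large slopes in Section 5 goes back to [KM] and earlier work on the $p$-Laplacian.

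**Constants.** The letter $C$ and the relation $\approx$ involve only the *data* $n,p,q,L$. Further dependence is shown by subscripts, as in $C_\varepsilon$.

## 2. Standard tools

### Growth functions

Fix a unit vector $e_*$ and set $g(x,t)=A(x,te_*)\cdot e_*$ and $G(x,t)=tg(x,t)$. Using (Q2) and integrating (Q1) along a ray, we find $\nu\in(0,1)$, depending on the data, such that for all unit vectors $e$,

$$
|D_\xi A(x,\xi)|\approx D_\xi A(x,\xi)e\cdot e\approx\partial_tg(x,|\xi|),\qquad \nu g\le t\,\partial_tg\le g/\nu,\qquad g(x,1)\approx1.\tag{1}
$$

For $a\ge0$ define

$$
g_a(x,t)=g(x,a+t)\,\frac t{a+t},\qquad G_a(x,t)=t\,g_a(x,t).
$$

The quotient $t\,\partial_tg_a/g_a$ is a convex combination of $1$ and a number in $[\nu,1/\nu]$. Hence

$$
\lambda^\nu g_a(x,t)\le g_a(x,\lambda t)\le\lambda^{1/\nu}g_a(x,t)\qquad(\lambda\ge1).\tag{2}
$$

In particular, $G_a(x,\cdot)$ is increasing, doubling, and comparable to the convex function $\int_0^tg_a$. Splitting into cases according to the size of $t/t'$ gives

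$$
g_a(x,t')\,t\le\varepsilon G_a(x,t)+C_\varepsilon G_a(x,t'),\qquad t\le t'+\frac{G_a(x,t)}{g_a(x,t')}.\tag{3}
$$

We call the first of these Young's inequality.

Let $W(x,\zeta,\xi)=(A(x,\zeta)-A(x,\xi))\cdot(\zeta-\xi)$. Integrate $D_\xi A$ along the segment from $\xi$ to $\zeta$, using (1), (2) and the elementary fact that $\int_0^1|\xi+t(\zeta-\xi)|^\beta dt\approx(|\xi|+|\zeta-\xi|)^\beta$ for fixed $\beta>-1$. This gives

$$
|A(x,\zeta)-A(x,\xi)|\approx g_{|\xi|}(x,|\zeta-\xi|),\qquad W(x,\zeta,\xi)\approx G_{|\xi|}(x,|\zeta-\xi|).\tag{4}
$$

It follows that

$$
W(x,\zeta,\xi)\le CW(x,\zeta,\eta)+CW(x,\eta,\xi),\tag{5}
$$

because by symmetry we may assume $|\zeta-\xi|\le2|\eta-\xi|$.

### The averaged equation

The inequalities (1) survive averaging in $x$. They therefore hold for $\bar A$ and $\bar g(t)=\langle g(\cdot,t)\rangle_B$. We quote the following result.

**Autonomous estimate.** *There is $\alpha\in(0,1)$, depending on the data, such that every bounded weak solution of $\operatorname{div}\bar A(Dv)=0$ in $B_R$ is $C^1$ and satisfies, for every $\xi\in\mathbb R^n$,*

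$$
\sup_{B_{R/2}}|Dv-\xi|+R^\alpha[Dv]_{C^\alpha(B_{R/2})}\le C\langle|Dv-\xi|\rangle_{B_R}.\tag{6}
$$

This is a form of [An, Theorem 4.1]. It also follows quickly from classical results. The case $\xi=0$ is Lieberman's estimate [Li, §5], with the energy lowered to the $L^1$ mean by the usual interpolation. That case implies (6) when $\langle|Dv-\xi|\rangle_{B_R}\ge c|\xi|$. In the remaining case, with $c$ small, it forces $|Dv-\xi|\le|\xi|/2$ on $B_{3R/4}$. The difference quotients of $v-\xi\cdot x$ then solve uniformly elliptic linear equations, and (6) is the De Giorgi–Nash estimate.

**Lemma 2.** *For $w\in C^2(\overline{B_R})$ there is a Lipschitz solution of $\operatorname{div}\bar A(Dv)=0$ in $B_R$ with $v=w$ on $\partial B_R$ and*

$$|Dv|\le\ell:=\sup|Dw|+R\sup|D^2w|.$$

*Proof.* The theory of monotone operators gives a finite-energy solution $v$. Centre the ball at $0$ and let $M=\sup|D^2w|$. For $x,y\in\partial B_R$ we have $|x-y|^2=2y\cdot(y-x)$. So on the sphere, $w$ lies between the two affine functions

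$$x\mapsto w(y)+(Dw(y)\pm My)\cdot(x-y).$$

Affine functions are solutions, so $v$ lies between them in $B_R$ by the comparison principle. Thus $|v(x)-v(y)|\le\ell|x-y|$ whenever $y\in\partial B_R$. Comparing $v(\cdot+z)$ with $v+\ell|z|$ on $B_R\cap(B_R-z)$ extends this bound to all $x,y$. ∎

## 3. Comparability and mollification

In Sections 3–5 we assume the hypotheses of Theorem 1. We also fix $m\in(0,1]$, the accuracy to which we will determine $Du$. Constants without the subscript $m$ are independent of it.

By (4), there is $c_0>0$, depending on the data, such that $c_0|\zeta|\,|A(x,\zeta)|\le G(x,|\zeta|)$. Call $t$ *admissible* for $B$ if

$$t\ge m\qquad\text{and}\qquad\int_BG(x,t)\,dx\le c_0.$$

Such a $t$ is admissible for every ball inside $B$. Moreover, $\{|\zeta|\le t\}\subset D(B)$ and $1\le C_m\bar g(t)$. So if $B$ has radius $r\le1$ and $2B\subset\Omega$, then for admissible $t$,

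$$
\Delta_t(x):=\max_{|\zeta|\le t}|A(x,\zeta)-\bar A(\zeta)|\quad\text{satisfies}\quad\langle\Delta_t^\gamma\rangle_B^{1/\gamma}\le C_m\theta_\gamma(r)\,\bar g(t).\tag{7}
$$

Since $g$ is continuous in $t$ uniformly in $x$, almost every point is a Lebesgue point of $g(\cdot,t)$ for all $t$ at once. Pointwise statements about $g$ refer to these points.

**Lemma 3.** *There is $\rho(m)\in(0,1]$ such that, if $B$ has radius $r\le\rho(m)$ and $2B\subset\Omega$, then*

$$
g(x,t)\approx g(y,t)\qquad\text{for all }x,y\in B\text{ and all admissible }t.\tag{8}
$$

*Proof.* Let $f=g(\cdot,t)$ and $S=\sup_Bf<\infty$. Choose $\rho_j\in\big((\tfrac34)^{j+1}r,(\tfrac34)^jr\big)$ for $j\ge0$ with $\sum_j\theta_2(\rho_j)\le C\int_0^r\theta_2\,\frac{d\rho}\rho$.

Given $x\in B$, let $B^j$ be the image of $B$ under the homothety with centre $x$ and ratio $\rho_j/r$. These balls lie in $B$, are nested, and shrink to $x$. Consecutive radii have ratio at most $2$, and $B^0\supset\frac12B$. Telescoping and (7) give

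$$
|f(x)-\langle f\rangle_{\frac12B}|\le C\sum_j\big\langle|f-\langle f\rangle_{B^j}|\big\rangle_{B^j}\le C_mS\int_0^r\theta_2\,\frac{d\rho}\rho\le\frac S4,
$$

provided $\rho(m)$ is small. Hence $\inf_Bf\ge S/2$. ∎

Call the balls in Lemma 3 *small*. Every ball inside a small ball is small. Write $f_\rho(x)=\langle f\rangle_{B_\rho(x)}$, and let $\kappa_\rho$ be a standard radial mollifier supported in $B_\rho(0)$.

**Lemma 4.** *Let $B=B_r$ be small, $a\ge0$ and $0<\rho<r$. Let $f>0$ satisfy $a+f\ge m$, and suppose $\int_{B'}G(y,a+f)\,dy\le c_0$ for every ball $B'\subset B$ of radius $\rho$. Then*

$$\int_{B_{r-\rho}}G_a(x,f_\rho)\,dx\le C\int_BG_a(x,f)\,dx.$$

*Proof.* Fix $x\in B_{r-\rho}$, and put $B'=B_\rho(x)$ and $t=f_\rho(x)$. Define $T$ by $\int_{B'}G(y,T)\,dy=c_0$. Then $T\ge m$, so (8) gives $G(y,T)\approx1/|B'|$ on $B'$. By (3),

$$a+f\le T+CT\,|B'|\,G(y,a+f).$$

Averaging yields $m\le a+t\le CT$. By (8) and doubling, $g_a(y,t/2)\approx g_a(x,t)$ for $y\in B'$.

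Now average the inequality $f\le t/2+G_a(y,f)/g_a(y,t/2)$ over $B'$. This gives $G_a(x,t)\le C\langle G_a(\cdot,f)\rangle_{B'}$. Integrate in $x$. ∎

**Test functions.** Let $\psi\in W^{1,1}$ have compact support in a small ball, with $G(\cdot,|D\psi|)\in L^1$. Then $\psi$ is a valid test function for $u$. Indeed, Lemma 4 applies with $a=0$ and $f=1+|D\psi|$ for all small $\rho$, so $\int G(x,|D\psi*\kappa_\rho|)\,dx$ stays bounded as $\rho\to0$. By Young's inequality, the functions $A(x,Du)\cdot(D\psi*\kappa_\rho)$ are equi-integrable. They converge almost everywhere to $A(x,Du)\cdot D\psi$, so their integrals converge.

## 4. Improvement of flatness

For $\xi\in\mathbb R^n$ and $E>0$, say that $u$ is *$(\xi,E)$-flat on $B$* if

$$\int_BG_{|\xi|}(x,|Du-\xi|)\,dx\le\int_BG_{|\xi|}(x,E)\,dx.$$

This property persists when $E$ increases. Put $\mu=|\xi|+E$. We consider the following hypothesis, in which $\delta\le c_0$.

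> **(H)** The ball $B$ is small and has radius $r$, the solution $u$ is $(\xi,E)$-flat on $B$, and
> $$\mu\ge m,\qquad\int_BG(x,\mu)\,dx\le\delta,\qquad\theta_2(r)\,\mu\le\delta E.$$

Abbreviate $\varphi=g_{|\xi|}$, $\Phi=G_{|\xi|}$ and $N=\bar g(\mu)E^2/\mu$. Under (H), the level $\mu$ is admissible. Hence $g(x,\mu)\approx\bar g(\mu)$ and $\Phi(x,E)\approx N$ on $B$. By (3),

$$
t\le E+CE\,\Phi(x,t)/N\quad\text{for all }t\ge0,\qquad\text{and so}\qquad\langle|Du-\xi|\rangle_B\le CE.\tag{9}
$$

**Lemma 5 (comparison).** *For each $\varepsilon\in(0,1)$ there is $\delta>0$, depending on $\varepsilon$, $m$ and the data, such that under (H) there is a Lipschitz solution of $\operatorname{div}\bar A(Dv)=0$ in $\frac12B$ with*

$$
\langle W(\cdot,Du,Dv)\rangle_{\frac12B}\le C\varepsilon N,\qquad\langle|Dv-\xi|\rangle_{\frac12B}\le CE.
$$

*Proof.* We may assume that $\varepsilon\le\frac18$ and that $\varepsilon$ is small in terms of the data.

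**Step 1: mollify and choose a shell.** Let $f=E+|Du-\xi|$, so that $\int_B\Phi(x,f)\le CN|B|$. Considering $t\le\mu$ and $t>\mu$ separately gives

$$
G(x,\mu+t)\le CG(x,\mu)+C\Phi(x,t).\tag{10}
$$

Since $N|B|\le\int_BG(x,\mu)\le\delta$, we obtain $\int_BG(x,|\xi|+f)\le C\delta\le c_0$ for small $\delta$. Thus Lemma 4 applies to $f$, with $a=|\xi|$, at every radius.

Let $\rho=\varepsilon r$ and $w=u*\kappa_\rho$. On $\frac34B$ we have

$$
|Dw-\xi|+\rho|D^2w|\le Cf_\rho\le C\varepsilon^{-n}E,\qquad|u-w|\le C\int_0^\rho f_t\,dt\quad\text{a.e.}\tag{11}
$$

The last bound follows from $\partial_t(u*\kappa_t)(x)=-\int\kappa_1(z)\,(Du(x-tz)-\xi)\cdot z\,dz$. Set

$$h=f+|Dw-\xi|+|u-w|/\rho.$$

Lemma 4, together with Jensen's inequality in $t$, gives $\int_{\frac34B}\Phi(x,h)\le CN|B|$.

The annulus $\frac34B\setminus\frac12B$ contains at least $1/(8\varepsilon)$ disjoint concentric shells of width $\rho$. One of them, $S=B_R\setminus B_{R-\rho}$, therefore satisfies

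$$\int_S\Phi(x,h)\,dx\le C\varepsilon N|B|.$$

Let $\chi$ be the radial cutoff that equals $1$ on $B_{R-\rho}$, equals $0$ outside $B_R$, and has $|D\chi|\le1/\rho$. Put $\tilde u=w+\chi(u-w)$. Then $\tilde u=u$ on $B_{R-\rho}\supset\frac12B$, and $|D\tilde u-\xi|\le h$.

**Step 2: solve the averaged equation.** Let $v$ be the solution in $B_R$ with boundary values $w$. By Lemma 2 and (11),

$$|Dv|\le K\mu,\qquad K=C\varepsilon^{-n-1}\ge1.$$

For small $\delta$, the level $K\mu$ is admissible for $B$. By (4), (7) and doubling, the function $\Delta=\Delta_{K\mu}$ satisfies

$$
\Delta\le C_\varepsilon\bar g(\mu),\qquad\frac{\mu}{\bar g(\mu)}\langle\Delta^2\rangle_B\le C_{\varepsilon,m}\,\theta_2(r)^2\mu\,\bar g(\mu)\le C_{\varepsilon,m}\,\delta^2N.\tag{12}
$$

**Step 3: test both equations.** Let $\psi=\tilde u-v\in W^{1,1}_0(B_R)$, extended by zero. It is a valid test function for $v$ because $\bar A(Dv)$ is bounded. It is valid for $u$ by Section 3 and (10), because $|D\psi|\le h+(K+1)\mu$.

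Put $P=W(x,D\tilde u,Dv)$, which is integrable, and $H=\max\{h,|D\psi|\}$. The two equations and (4) give

$$
\begin{aligned}
\int_{B_R}P&=\int_S\big(A(x,D\tilde u)-A(x,Du)\big)\cdot D\psi+\int_{B_R}\big(\bar A(Dv)-A(x,Dv)\big)\cdot D\psi\\
&\le\int_SC\varphi(x,h)H+\int_{B_R}\Delta\, H.
\end{aligned}\tag{13}
$$

Where $|D\psi|>h$, we have $|D\tilde u|+|D\psi|\approx|\xi|+|D\psi|$, and so $P\approx\Phi(x,|D\psi|)$ by (4). Therefore, throughout $B_R$,

$$
\Phi(x,H)\le\Phi(x,h)+CP.\tag{14}
$$

By Young's inequality and (14), the first integrand in the last line of (13) is at most $\frac14P+C\Phi(x,h)$. For the second we claim that

$$
\Delta\, H\le\varepsilon\Phi(x,H)+C_\varepsilon\frac{\mu}{\bar g(\mu)}\Delta^2.\tag{15}
$$

This is clear where $\Delta\le\varepsilon\varphi(x,H)$. Elsewhere, (12) gives $\varphi(x,H)<\Delta/\varepsilon\le C_\varepsilon\varphi(x,\mu)$, so $H\le C_\varepsilon\mu$ by (2). Since also $H\ge E$, we have $\mu\le|\xi|+H\le C_\varepsilon\mu$. Hence

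$$\frac{\bar g(\mu)}{\mu}\,H\le C_\varepsilon\varphi(x,H)\le C_\varepsilon\Delta,$$

which proves (15).

Insert these bounds in (13), and use (12), (14) and Step 1:

$$\int_{B_R}P\le\big(\tfrac14+C\varepsilon\big)\int_{B_R}P+\big(C\varepsilon+C_{\varepsilon,m}\delta^2\big)N|B|.$$

For small $\varepsilon$, and then small $\delta$, this gives $\int_{B_R}P\le C\varepsilon N|B|$, which implies the first assertion. By (14) and (9), it also gives $\int_{B_R}H\le CE|B|$. The second assertion follows because $|Dv-\xi|\le2H$. ∎

**Lemma 6 (one step).** *There are $\tau\in(0,\frac18]$ and $C_1\ge1$, depending only on the data, and $\delta>0$, depending also on $m$, with the following property. Under (H) there is $\xi'$ with $|\xi'-\xi|\le C_1E$ such that $u$ is $(\xi',E/2)$-flat on $\lambda B$ for every $\lambda\in[\tau,2\tau]$.*

*Proof.* Take $v$ from Lemma 5, and let $\xi'$ be the value of $Dv$ at the centre of $B$. By (6),

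$$|\xi'-\xi|\le C_1E,\qquad|Dv-\xi'|\le C\tau^\alpha E\quad\text{on }2\tau B.$$

In particular $|\xi'|+E/2\approx\mu$, so $G_{|\xi'|}(x,E/2)\approx N$ on $B$. By (2), (4) and (5),

$$G_{|\xi'|}(x,|Du-\xi'|)\le CW(x,Du,Dv)+C\tau^\alpha N\qquad\text{on }2\tau B.$$

Averaging over $\lambda B$ gives

$$\big\langle G_{|\xi'|}(\cdot,|Du-\xi'|)\big\rangle_{\lambda B}\le C(\tau^{-n}\varepsilon+\tau^\alpha)\,\big\langle G_{|\xi'|}(\cdot,E/2)\big\rangle_{\lambda B}.$$

Choose $\tau$, and then $\varepsilon$, so that $C(\tau^{-n}\varepsilon+\tau^\alpha)\le1$. ∎

## 5. Proof of Theorem 1

Fix $x_0\in\Omega$ and $m\in(0,1]$. We show that $Du$ has essential oscillation at most $Cm$ near $x_0$. Take $\tau,C_1,\delta$ from Lemma 6 and put $\Lambda=15C_1$.

**The radii.** Starting from any radius below $1$, choose successively $r_{k+1}\in[\tau r_k,2\tau r_k]$ with

$$\theta_2(r_{k+1})\log2\le\int_{\tau r_k}^{2\tau r_k}\theta_2(r)\,\frac{dr}r.$$

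These intervals are disjoint, so $\sum_k\theta_2(r_k)<\infty$. By discarding initial terms we can make both $r_0$ and this sum as small as we wish. Define $b_0\ge1$ by

$$\int_{B_{r_0}(x_0)}G(y,b_0)\,dy=\int_{B_{r_0}(x_0)}G(y,1+|Du|)\,dy.$$

The right side tends to $0$ with $r_0$. We may therefore assume that $r_0\le\rho(m)$, that $B_{3r_0}(x_0)\subset\Omega$, that $\sum_{k\ge0}\theta_2(r_k)\le\delta/\Lambda$, and that for $x=x_0$,

$$
\int_{B_{r_0}(x)}G(y,|Du|)\,dy<\int_{B_{r_0}(x)}G(y,b_0)\,dy,\qquad\int_{B_{r_0}(x)}G(y,\Lambda b_0)\,dy<\delta.\tag{16}
$$

By continuity, (16) holds for all $x$ in a neighbourhood $\mathcal O\subset B_{r_0}(x_0)$ of $x_0$.

For $k\ge1$ set $b_k=\frac12b_{k-1}+\delta^{-1}\Lambda b_0\,\theta_2(r_k)$. These numbers do not depend on $x$, and

$$
\sum_{k\ge0}b_k\le4b_0,\qquad\theta_2(r_k)\,\Lambda b_0\le\delta b_k\quad(k\ge0).\tag{17}
$$

**The iteration.** Fix $x\in\mathcal O$ and write $B^k=B_{r_k}(x)$. We construct slopes $\xi_0=0,\xi_1,\xi_2,\dots$ such that

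$$u\text{ is }(\xi_k,E_k)\text{-flat on }B^k,\qquad|\xi_{k+1}-\xi_k|\le C_1E_k,$$

where

$$
E_k=b_k+d_k,\qquad d_k=\begin{cases}m&\text{if }|\xi_k|\le m,\\ d_{k-1}/2&\text{if }|\xi_k|>m.\end{cases}
$$

This definition ensures that $d_k\le m$, that $E_{k+1}\ge E_k/2$, and that $|\xi_k|+E_k\ge m$. Flatness for $k=0$ is the first inequality in (16).

Suppose $\xi_0,\dots,\xi_l$ have been constructed. We claim that

$$
|\xi_l-\xi_j|\le C_1\sum_{k\ge j}b_k+6C_1m\qquad(0\le j\le l).\tag{18}
$$

If $|\xi_k|>m$ for all $k\in[j,l]$, then $d_k$ halves at each step. Hence $\sum_{j\le k<l}d_k\le2m$, and (18) follows by summing the increments.

Otherwise, let $i$ and $i'$ be the first and last indices in $[j,l]$ with $|\xi_k|\le m$. Sum the increments over $j\le k<i$ and over $i'\le k<l$. On each of these ranges the $d_k$ add up to at most $2m$. Since $|\xi_i-\xi_{i'}|\le2m$, we again obtain (18).

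Taking $j=0$ in (18) and using $m\le b_0$ gives

$$|\xi_l|+E_l\le(10C_1+5)\,b_0\le\Lambda b_0.$$

By (16) and (17), hypothesis (H) holds for $B^l,\xi_l,E_l$. Lemma 6 now supplies $\xi_{l+1}$. The required flatness on $B^{l+1}$ holds because $E_{l+1}\ge E_l/2$. This completes the induction.

**Conclusion.** By (9), $|\langle Du\rangle_{B^k}-\xi_k|\le C(b_k+m)$. Combine this with (18) and let $l\to\infty$. At every Lebesgue point $x\in\mathcal O$ of $Du$ we obtain

$$\big|Du(x)-\langle Du\rangle_{B_{r_j}(x)}\big|\le C\Big(m+\sum_{k\ge j}b_k\Big).$$

Fix $j$ with $\sum_{k\ge j}b_k\le m$. The function $x\mapsto\langle Du\rangle_{B_{r_j}(x)}$ is continuous. Hence $Du$ oscillates by at most $Cm$ over the Lebesgue points in some neighbourhood of $x_0$.

Here $C$ is independent of $m$, and both $m$ and $x_0$ are arbitrary. So $Du$, restricted to its Lebesgue points, has a finite limit at every point of $\Omega$. These limits form a continuous representative of $Du$. ∎

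## 6. The Calderón–Zygmund theorem

We now drop the Dini condition. Condition (A1) of [HLO] states that

$$|A(x,\zeta)-A(y,\zeta)|\le L\big(|A(y,\zeta)|+L\big)\tag{A1}$$

whenever $x,y\in B$, the radius of $B$ is at most $1$, $2B\subset\Omega$, and $|\zeta|\,|A(y,\zeta)|\le1/|B|$.

**Theorem 7.** *Assume (A1) and $\theta_1(r)\to0$ as $r\to0$. Let $u$ be a weak solution of $\operatorname{div}A(x,Du)=\operatorname{div}A(x,F)$. Put $U=G(\cdot,|Du|)$ and $V=G(\cdot,|F|)$, and suppose $V\in L^s_{\rm loc}$ for some $s>1$.*

*Then $U\in L^s_{\rm loc}$. Moreover, for $\Omega'\Subset\Omega$ there is $R_0>0$, depending on the data, $s$, $\theta_1$, $\Omega'$ and $Du$, such that*

$$\langle U^s\rangle_{B_r}\le C_s\big(\langle U\rangle_{B_{2r}}^s+\langle V^s\rangle_{B_{2r}}+1\big)\qquad\text{whenever }r\le R_0\text{ and }B_{2r}\subset\Omega'.$$

The hypotheses (SA1) and (VMA1) of [HLO] imply ours, and $G(x,|\zeta|)\approx|\zeta|\,|A(x,\zeta)|$. So this contains [HLO, Theorem 1.2].

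*Proof.* **Comparison.** Take $m=1$. If $t$ is admissible for $B$, then some $y_0\in B$ satisfies $t|A(y_0,te_*)|\le1/|B|$. Given $x,y\in B$, apply (A1) at whichever of $y,y_0$ has the smaller value of $|A(\cdot,te_*)|$. This proves (8) with $\rho(1)=1$. Lemma 4 and the statement on test functions follow as before.

Lemma 5 remains true for $\xi=0$ if the last condition in (H) is replaced by $\theta_1(r)\le\delta$ and $\langle V\rangle_B\le\delta N$. Only two lines of its proof change.

- The second bound in (12) becomes $\frac{E}{\bar g(E)}\langle\Delta^2\rangle_B\le C_\varepsilon E\langle\Delta\rangle_B\le C_\varepsilon\delta N$. This uses the first bound in (12), and (7) with $\gamma=1$.
- Identity (13) gains the term $\int A(x,F)\cdot D\psi$. By Young's inequality, it is at most $\varepsilon\int_{B_R}\Phi(x,H)+C_\varepsilon\delta N|B|$, and it is absorbed in the same way.

By (6), $|Dv|\le CE$ on $\frac14B$. Hence $U\le CW(x,Du,Dv)+CN$ there, by (5). For a suitable $C_2\ge1$ depending on the data, we conclude that

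$$
\int_{\frac14B\cap\{U>C_2N\}}U\,dx\le C\varepsilon N|B|.\tag{19}
$$

Defining $E$ by $\langle G(\cdot,E)\rangle_B=N$, we see that (19) holds for every sufficiently small ball with $2B\subset\Omega$ and every $N$ such that

$$N\ge\sup_\Omega G(\cdot,1),\qquad\langle U\rangle_B\le N,\qquad N|B|\le\delta,\qquad\langle V\rangle_B\le\delta N.\tag{20}$$

**Covering.** The rest is the usual level-set argument [CP, AM], localised by a distance weight. Choose $R_0$ so that balls of radius at most $R_0$ are sufficiently small in the above sense, and so that $60^n\int_{B_{2r}}U\le\delta$ for all the balls in the statement. Set

$$d(x)=\operatorname{dist}(x,\mathbb R^n\setminus B_{2r}),\qquad\tilde U=\Big(\frac d{2r}\Big)^nU,\qquad\lambda_0=41^n\langle U\rangle_{B_{2r}}+\sup_\Omega G(\cdot,1),$$

with $\tilde U=0$ outside $B_{2r}$. Let $V^*$ be the uncentred maximal function of $V\mathbf 1_{B_{2r}}$.

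Let $\lambda>\lambda_0$, and let $y$ be a Lebesgue point with $\tilde U(y)>\lambda$. Let $Q=B_\rho(y)$ be the largest ball centred at $y$ with $\langle\tilde U\rangle_Q=\lambda$. Then $d(y)>40\rho$, since otherwise $d\le41\rho$ on $Q$ and $\lambda\le41^n\langle U\rangle_{B_{2r}}$.

So the ball $B=20Q$ satisfies $2B\subset B_{2r}$. On $B$ we have $\beta U\le\tilde U\le3^n\beta U$, where $\beta=(d(y)/4r)^n\le1$. The number $N=\lambda/\beta$ satisfies the first three conditions in (20), by the choice of $\lambda_0$, the maximality of $Q$, and the choice of $R_0$. Put $C_3=3^nC_2$. There are two cases.

- If $\langle V\rangle_B\le\delta\lambda$, then (19) gives $\int_{5Q\cap\{\tilde U>C_3\lambda\}}\tilde U\le C\varepsilon\lambda|Q|$.
- Otherwise $Q\subset\{V^*>\delta\lambda\}$, and $\int_{5Q}\tilde U\le5^n\lambda|Q|$ by maximality.

In both cases $\lambda|Q|\le2\int_{Q\cap\{\tilde U>\lambda/2\}}\tilde U$. Write $I(\lambda)=\int_{\{\tilde U>\lambda\}}\tilde U$. Vitali's covering lemma gives

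$$I(C_3\lambda)\le C\varepsilon\, I(\lambda/2)+5^n\lambda\,|\{V^*>\delta\lambda\}|\qquad(\lambda>\lambda_0).$$

The integral $J(T)=\int_0^T\lambda^{s-2}I(\lambda)\,d\lambda$ is finite for each $T$. Multiply the last inequality by $\lambda^{s-2}$ and integrate, using $I\le\int_{B_{2r}}U$ for $\lambda\le\lambda_0$. The maximal theorem then gives

$$J(T)\le J(C_3T)\le C_s\Big(\varepsilon J(T)+\lambda_0^{s-1}\int_{B_{2r}}U+\delta^{-s}\int_{B_{2r}}V^s\Big).$$

Fix $\varepsilon$ with $C_s\varepsilon\le\frac12$, which also fixes $\delta$ and $R_0$. Absorb the first term and let $T\to\infty$. The theorem follows because $\int\tilde U^s=(s-1)J(\infty)$ and $\tilde U\ge2^{-n}U$ on $B_r$. ∎

## References

[AM] E. Acerbi, G. Mingione, Gradient estimates for a class of parabolic systems, *Duke Math. J.* 136 (2007), 285–320.

[An] C. A. Antonini, Local and global $C^{1,\beta}$-regularity for uniformly elliptic quasilinear equations of $p$-Laplace and Orlicz-Laplace type, arXiv:2601.07140.

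[Ca] L. Caffarelli, Interior a priori estimates for solutions of fully non-linear equations, *Ann. of Math.* 130 (1989), 189–213.

[CP] L. Caffarelli, I. Peral, On $W^{1,p}$ estimates for elliptic equations in divergence form, *Comm. Pure Appl. Math.* 51 (1998), 1–21.

[DE] L. Diening, F. Ettwein, Fractional estimates for non-differentiable elliptic systems with general growth, *Forum Math.* 20 (2008), 523–556.

[DK] H. Dong, S. Kim, On $C^1$, $C^2$, and weak type-$(1,1)$ estimates for linear elliptic operators, *Comm. Partial Differential Equations* 42 (2017), 417–435.

[HH] P. Harjulehto, P. Hästö, *Orlicz Spaces and Generalized Orlicz Spaces*, Lecture Notes in Math. 2236, Springer, 2019.

[HLO] P. Hästö, M. Lee, J. Ok, Mean oscillation conditions for nonlinear equation and regularity results, arXiv:2504.02159.

[HO] P. Hästö, J. Ok, Regularity theory for non-autonomous partial differential equations without Uhlenbeck structure, *Arch. Ration. Mech. Anal.* 245 (2022), 1401–1436.

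[HS] P. Hartman, G. Stampacchia, On some non-linear elliptic differential-functional equations, *Acta Math.* 115 (1966), 271–310.

[HW] P. Hartman, A. Wintner, On uniform Dini conditions in the theory of linear partial differential equations of elliptic type, *Amer. J. Math.* 77 (1955), 329–354.

[KM] T. Kuusi, G. Mingione, A nonlinear Stein theorem, *Calc. Var. Partial Differential Equations* 51 (2014), 45–86.

[Li] G. M. Lieberman, The natural generalization of the natural conditions of Ladyzhenskaya and Ural'tseva for elliptic equations, *Comm. Partial Differential Equations* 16 (1991), 311–361.

[LO] S. Lee, J. Ok, Gradient continuity for $p$-Laplacian obstacle problems under mean oscillation conditions, arXiv:2607.07018.

[Sp] S. Spanne, Some function spaces defined using the mean oscillation over cubes, *Ann. Scuola Norm. Sup. Pisa* 19 (1965), 593–608.
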